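\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ML}{\mathsf{ML}}
\newcommand{\MLCK}{\mathsf{ML}[\mathsf{CK}]}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\MSOc}{\mathsf{MSO}^{\mathrm{card}}}
\newcommand{\MLFP}{\mathsf{MLFP}}
\newcommand{\Lmu}{\mathsf{L}_\mu}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Nf}{\mathfrak{N}}
\newcommand{\Hf}{\mathfrak{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title{The Janin--Walukiewicz Theorem Fails\\ over Finite Cayley Structures}
\author{Claude}
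\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Canavoi and Otto characterised common knowledge logic as the bisimulation
invariant fragment of first-order logic over Cayley structures, both
classically and in the finite. We ask whether the modal $\mu$-calculus
plays the same role for monadic second-order logic. It does so
classically, but not in the finite. Over finite Cayley structures,
bisimulation invariant $\MSO$ defines properties that are hard for any
given level of the polynomial hierarchy, and no logic with decidable
finite satisfiability captures it effectively. We also locate an
obstruction to the underlying method of upgrading in finite bisimilar
companions. The method extends to first-order logic with parameter-free
monadic fixpoints, whose invariant fragment is the $\mu$-calculus. It
breaks down for existential monadic second-order logic, however the
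companions are chosen. The characterisation problem for $\MSO$ over the
class of \emph{all} finite epistemic structures remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

A modal characterisation theorem identifies a modal language with the
bisimulation invariant part of a classical logic. The prototype is
van Benthem's theorem $\ML\equiv\FO/{\sim}$~\cite{vB}, which Rosen
proved for finite structures as well~\cite{Rosen}. For monadic
second-order logic the modal counterpart is the $\mu$-calculus $\Lmu$.

\begin{theorem}[Janin--Walukiewicz~\cite{JW};
Colcombet--Doumane--Kuperberg~\cite{CDK}]\label{thm:jw}
$\MSO/{\sim}\equiv\Lmu$ over all Kripke structures, and over all finite
Kripke structures.
\end{theorem}

The finite half of this theorem was open for almost thirty years. It does
not automatically pass to subclasses, since invariance over a smaller
class is a weaker hypothesis. In particular it does not cover
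\emph{epistemic} structures, in which every accessibility relation is an
equivalence. For these the first-order level is understood, even in the
presence of the non-elementary relations for common knowledge.

\begin{theorem}[Canavoi--Otto~\cite{CO}]\label{thm:co}
$\FO/{\sim}\equiv\MLCK$ over Cayley structures and over common knowledge
structures, both classically and in the finite.
\end{theorem}

The proof has two components. First, every finite connected epistemic
structure is bisimilar to a finite \emph{Cayley structure}, whose
equivalence classes are cosets in a group. Second, on well-chosen Cayley
structures modal equivalence can be \emph{upgraded} to first-order
equivalence. Upgrading in finite companions also underlies the
characterisations in \cite{Rosen,DO,Otto}. It is natural to hope that the
two components lead to an epistemic version of Theorem~\ref{thm:jw}. We
show that neither does.

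Throughout, there are at least two agents. Our main theorem concerns the
first component.

\begin{theorem}[main theorem]\label{thm:main}
$\MSO/{\sim}\equiv\Lmu$ holds over the class of all Cayley structures and
fails over the class of finite Cayley structures.
\end{theorem}

No modest extension of $\Lmu$ repairs the failure. Any bisimulation
invariant logic that captures $\MSO/{\sim}$ over finite Cayley structures
has data complexity hard for every level of the polynomial hierarchy. If
it does so effectively, its finite satisfiability problem is undecidable
(Corollary~\ref{cor:hard}).

The second component fails for a reason that has nothing to do with
groups. The next theorem speaks about all finite bisimilar companions.

\begin{theorem}[no upgrading]\label{thm:noup}
There is an existential monadic second-order formula $\phi$ with the
following property. For every finite set $\Psi\subseteq\Lmu$ there are
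finite pointed epistemic structures $\M,w$ and $\Nf,v$ that agree on
$\Psi$, such that $\phi$ is true in every finite epistemic structure
bisimilar to $\M,w$ and false in every one bisimilar to $\Nf,v$.
\end{theorem}

Both components do survive the addition of fixpoints. Let $\MLFP$ be
first-order logic with the common knowledge relations and with monadic
least fixpoints that have no first-order parameters.

\begin{theorem}\label{thm:lfp}
Let $\cC$ be a class of finite pointed common knowledge structures that
contains every finite Cayley structure bisimilar to one of its members.
Then $\MLFP/{\sim}\equiv\Lmu$ over $\cC$.
\end{theorem}

This applies to all finite common knowledge structures, to all finite
Cayley structures, and to every bisimulation closed class of finite
structures. By contrast, Theorem~\ref{thm:noup} yields a bisimulation
closed class over which even existential $\MSO$ has an invariant formula
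outside $\Lmu$ (Corollary~\ref{cor:closed}).

\paragraph*{What is not proved.}
We do not decide whether $\MSO/{\sim}\equiv\Lmu$ over the class of
\emph{all} finite epistemic structures. Our counterexamples are not
invariant over that class. They show that a positive answer cannot come
from a reduction to Cayley structures or from upgrading. A proof would
have to use invariance on structures that are bisimilar to neither of the
two being compared, as the algebraic proof in~\cite{CDK} does.

\paragraph*{Earlier work.}
Blumensath and Wolf~\cite{BW} give criteria for the Janin--Walukiewicz
theorem to hold over a class of finite structures, and verify them for
some classes. Pflueger, Marti and Kostylev~\cite{PMK} characterise the
two-way $\mu$-calculus in the finite within parameter-free monadic
fixpoint logic. Theorem~\ref{thm:lfp} is the analogue of their result in
the presence of binary common knowledge relations, and it is a short
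consequence of the upgrading theorem of~\cite{CO}. That $\MSO$ becomes
strong on highly connected graphs is a classical theme, going back to
Seese~\cite{Seese}. The task here is to force high connectivity by
conditions that are themselves bisimulation invariant.

\section{Basics}

\subsection{CK-structures and Cayley structures}

We follow the terminology of~\cite{CO}. Fix a finite set $\Gamma$ of
agents, two distinct agents $a,b\in\Gamma$, and a finite set of basic
propositions containing those named below. An \emph{S5 structure} is a
Kripke structure $\M=(W,(R_c)_{c\in\Gamma},(P_i))$ in which each $R_c$ is
an equivalence relation. For $\alpha\subseteq\Gamma$ let $R_\alpha$ be the
equivalence generated by the $R_c$ with $c\in\alpha$, with classes
$[w]_\alpha$. The expansion of $\M$ by all $R_\alpha$ is a
\emph{CK-structure}. It is \emph{connected} if $R_\Gamma$ is universal. We
identify an S5 structure with its CK-expansion. This affects neither
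bisimilarity $\sim$ nor definability in $\MSO$.

\begin{definition}
Let $\G$ be a group generated by a set $E$ of involutions, partitioned
into non-empty sets $E_c$ for $c\in\Gamma$. Let $\G_\alpha$ be the
subgroup generated by $\bigcup_{c\in\alpha}E_c$. A \emph{Cayley structure}
over $\G$ has the group elements as its worlds, the classes
$[g]_\alpha=g\G_\alpha$, and an arbitrary propositional assignment. It is
\emph{free} if $\G$ is presented by the relations $e^2=1$ alone.
\end{definition}

A \emph{covering} is a surjective homomorphism
$\pi\colon\hat\M\to\M$ with $\hat\M,u\sim\M,\pi(u)$ for all $u$.
A structure is \emph{$k$-rich} if every bisimulation type that occurs in
an $\alpha$-class, $\alpha\neq\emptyset$, occurs in that class at least
$k$ times. It is \emph{$n$-acyclic} if there is no cyclic tuple
$(w_i,\alpha_i)_{i\in\mathbb Z_m}$, $2\leq m\leq n$, such that for all $i$
\[
(w_i,w_{i+1})\in R_{\alpha_i}\quad\text{and}\quad
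[w_i]_{\alpha_{i-1}\cap\alpha_i}\cap
[w_{i+1}]_{\alpha_i\cap\alpha_{i+1}}=\emptyset .
\]
Free Cayley structures are $n$-acyclic for every $n$~\cite{CO}.

\subsection{Logics}

The $\mu$-calculus $\Lmu$ has the modalities $\Diamond_c,\Box_c$ for
$c\in\Gamma$. The logic $\MLFP$ extends first-order logic over
CK-structures by set variables and the following rule. If $\theta(y)$ is
positive in the set variable $Y$, and $y$ is its only free first-order
variable, then $[\mathrm{lfp}_{Y,y}\,\theta](z)$ is a formula. Fixpoints
may be nested and negated. The standard translations give
$\Lmu\subseteq\MLFP\subseteq\MSO$.

For $\mathsf L\in\{\MLFP,\MSO\}$ we write $\mathsf L/{\sim}\equiv\Lmu$
\emph{over $\cC$} if every formula $\phi(x)$ of $\mathsf L$ that is
$\sim$-invariant on the pointed structures in $\cC$ is equivalent, over
$\cC$, to a formula of $\Lmu$.

On non-empty finite binary words we also use $\MSOc$. This is $\MSO$ with
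the order, the letter predicate, and atoms $|X|=|Y|$.

\subsection{Coverings and upgrading}

We use two results from~\cite{CO}.

\begin{theorem}[\cite{CO}]\label{thm:tools}\leavevmode
\begin{enumerate}
\item[(i)] For all $k,n$, every finite connected CK-structure has a
covering by a finite, $k$-rich, $n$-acyclic Cayley structure.
\item[(ii)] For every quantifier rank $\rho$ and finite set of basic
propositions there are $k,n$ such that the following holds. If $\M$ and
$\Nf$ are $k$-rich, $n$-acyclic Cayley structures, finite or not, and
$\M,w\sim\Nf,v$, then $\M,w$ and $\Nf,v$ satisfy the same first-order
formulae of rank at most $\rho$ in the CK-signature.
\end{enumerate}
\end{theorem}

The \emph{$\omega$-expansion} of $\M,w$ is the tree of all sequences
\[
w\,(c_1,i_1,w_1)\cdots(c_m,i_m,w_m),\qquad
i_j\in\omega,\quad (w_{j-1},w_j)\in R_{c_j},\quad w_0=w .
\]
A sequence carries the propositions of its last world, and has a $c$-edge
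to each of its extensions by a triple $(c,i,u)$. The main lemma
of~\cite{JW} states that for every $\MSO$-property of rooted trees there is
an $\Lmu$-formula which holds in a pointed Kripke structure if and only if
its $\omega$-expansion has the property.

Let $\M^*$ be the S5 structure on the $\omega$-expansion in which $R_c$ is
the equivalence generated by the $c$-edges. We denote its root by $w$.

\begin{lemma}\label{le:free}
Let $\M$ be a connected CK-structure.
\begin{enumerate}
\item[(i)] The map to the last world is a covering $\M^*\to\M$, and $\M^*$
is $k$-rich for all $k$.
\item[(ii)] If $\M$ is countable, or if the classes of all agents have one
and the same infinite cardinality, then $\M^*$ is isomorphic to a free
Cayley structure.
\item[(iii)] For every $\phi(x)\in\MSO$ there is $\phi^\mu\in\Lmu$,
independent of $\M$ and $w$, such that $\M,w\models\phi^\mu$ if and only
if $\M^*,w\models\phi$.
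\end{enumerate}
\end{lemma}

\begin{proof}
(i) Sequences connected by $c$-edges end in $R_c$-equivalent worlds, and
every $R_c$-step lifts to a child. By reflexivity each sequence has
infinitely many $c$-children with the same last world. This gives
richness.

(ii) The classes of the individual agents in $\M^*$ are pairwise
edge-disjoint subtrees, which together contain all edges. So the incidence
graph between worlds and classes is a tree. In it every world has one
neighbour for each agent, and every class has $\kappa$ neighbours for one
infinite cardinal $\kappa$. These conditions determine the frame up to
isomorphism. They also hold in the free Cayley frame with $\kappa$
generators for each agent.

(iii) The relations of $\M^*$ are $\MSO$-definable in the
$\omega$-expansion, so the lemma of~\cite{JW} applies.
\end{proof}

\section{Linkages in class graphs}

This section develops a way for $\MSO$ to compare cardinalities. The
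comparison is sound in every finite structure, and complete where
connectivity is high. We then identify two sources of high connectivity.

\subsection{The class graph}

\begin{definition}
The \emph{class graph} of $\M,w$ is the following connected bipartite
graph. Its vertices are the $a$-classes and the $b$-classes contained in
$[w]_{\{a,b\}}$, the two kinds being kept apart. Its edges are the worlds
$u\in[w]_{\{a,b\}}$, where $u$ joins $[u]_a$ to $[u]_b$.
\end{definition}

Parallel edges may occur. By the \emph{degree} of a vertex we mean its
number of distinct neighbours. Edges carry the basic propositions, so we
can speak of $p$-edges, $q$-edges, and so on.

A set of edges is a set of worlds. A set of vertices is coded by two sets
of worlds, namely the union of its $a$-classes and the union of its
$b$-classes. Hence $\MSO$ over $\M$ can quantify over both kinds of set.
Conversely, every connected bipartite graph with sides named $a$ and $b$
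and with propositions on its edges is the class graph of a connected S5
structure. Its worlds are the edges, and the remaining agents get the
identity relation. We describe our examples in this way.

\begin{definition}
A \emph{target} is a vertex incident with a $p$-edge. The \emph{depth}
$\delta(C)$ of a vertex $C$ is the least length of a path of $q$-edges from
$C$ to a target, and $\infty$ if there is none. A \emph{leg of length $j$}
at $C$ is a pendant path starting at $C$ that consists of $j$ $q$-edges
followed by one $p$-edge. These edges carry no other propositions.
\end{definition}

\begin{observation}\label{obs:depth}
For $c\in\{a,b\}$ and each $j$, the condition $\delta([u]_c)=j$ is
expressible by a basic modal formula about $u$. In particular depths are
preserved by bisimulation.
\end{observation}

\begin{proof}
Let $\bar c$ be the other one of $a,b$. Put $\theta^c_0:=\Diamond_c p$ and
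$\theta^c_{j+1}:=\theta^c_j\vee\Diamond_c(q\wedge\theta^{\bar c}_j)$.
Then $\theta^c_j$ expresses $\delta([u]_c)\leq j$.
\end{proof}

The \emph{$\rho$-type} of a structure is its $\MSO$-theory up to
quantifier rank $\rho$, in the signature of the individual agents. There
are finitely many $\rho$-types. A \emph{pendant part} of a graph is a
subgraph that shares exactly one vertex with the rest and does not contain
the distinguished edge. Its $\rho$-type is taken with its edges at the
shared vertex marked.

\begin{observation}\label{obs:replace}
In an S5 structure described by a graph, replacing a pendant part by
another one of the same $\rho$-type, attached on the same side, preserves
the $\rho$-type of the pointed structure.
\end{observation}

\begin{proof}
The whole structure is quantifier-free definable in the disjoint union of
its two marked parts, and $\rho$-types compose under disjoint unions (see,
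e.g., \cite{Libkin}).
\end{proof}

\subsection{Linkages}

\begin{definition}
Vertex sets $X$ and $Y$ of a finite graph are \emph{linked} if some set of
edges can be oriented so that every vertex $C$ has in-degree and
out-degree at most $1$, and
\[
\mathrm{out}(C)-\mathrm{in}(C)=1_X(C)-1_Y(C).
\]
We write $X\preccurlyeq Y$ if $X$ is linked to a subset of $Y$.
\end{definition}

\begin{lemma}\label{le:link}\leavevmode
\begin{enumerate}
\item[(i)] In class graphs, linkedness is definable by an existential
$\MSO$-formula.
\item[(ii)] Linked sets have the same size.
\item[(iii)] If $|X|=|Y|=j$ and no set of fewer than $j$ vertices meets all
paths from $X$ to $Y$, then $X$ and $Y$ are linked.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), guess two disjoint sets of worlds: the edges oriented from the
$a$-side to the $b$-side, and those oriented the other way. The degree
conditions are first-order. For (ii), sum the displayed equation over all
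vertices. For (iii), Menger's theorem gives $j$ vertex-disjoint paths from
$X$ to $Y$, some of which may be trivial. Orient them towards $Y$.
\end{proof}

\subsection{Two sources of connectivity}

The first source is symmetry. Watkins~\cite{Watkins} proved that the
vertex connectivity of a finite, connected, edge-transitive simple graph
equals its minimum degree.

\begin{lemma}\label{le:cayley}
Let $\M$ be a finite Cayley structure in which both $[w]_a$ and $[w]_b$
have degree at least $k$. Then any two vertex sets of the same size
$j\leq k$ in the class graph of $\M,w$ are linked.
\end{lemma}

\begin{proof}
The group $w\G_{\{a,b\}}w^{-1}$ acts on the class graph by left
multiplication. It preserves the two sides and is transitive on edges. So
the underlying simple graph is edge-transitive and has minimum degree at
least $k$. By Watkins' theorem it stays connected when fewer than $k$
vertices are removed. A set $S$ of fewer than $j$ vertices misses a vertex
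of each of the two given sets, and these vertices are joined by a path
outside $S$. Apply Lemma~\ref{le:link}(iii).
\end{proof}

The second source is finiteness alone. The argument is a variant of the
standard way of isolating a highly connected subgraph with small boundary,
cf.~\cite{PTT}. For a vertex set $U$, let $\partial U$ be the set of
vertices outside $U$ that have a neighbour in $U$.

\begin{lemma}\label{le:minimal}
For every $k$, every non-empty finite graph has a non-empty vertex set $U$
with $|\partial U|\leq 2k$ such that any two subsets of $U$ of the same
size $j\leq k$ are linked in the graph.
\end{lemma}

\begin{proof}
Choose $U$ minimal under inclusion among the non-empty sets with
$|\partial U|\leq 2k$. The whole vertex set is such a set. Let
$X,Y\subseteq U$ have size $j\leq k$, and suppose that a set $S$ with
$|S|<j$ meets all paths from $X$ to $Y$. Then the complement of $S$ splits
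into sets $V_1\supseteq X\setminus S$ and $V_2\supseteq Y\setminus S$ with
no edge between them. Both meet $U$.

One of the two, say $V_1$, contains at most $k$ vertices of $\partial U$.
Now $U\cap V_1$ is a non-empty proper subset of $U$, and
\[
\partial(U\cap V_1)\subseteq S\cup(\partial U\cap V_1).
\]
The right-hand side has fewer than $2k$ elements, contrary to minimality.
So Lemma~\ref{le:link}(iii) applies.
\end{proof}

\section{Characterisation and its failure}

\subsection{The classical case, and fixpoints in the finite}

\begin{proof}[Proof of the classical half of Theorem~\ref{thm:main}]
Let $\phi\in\MSO$ be invariant over Cayley structures, and let $\M$ be a
Cayley structure. Replace each world of $\M$ by $\kappa$ copies, where
$\kappa$ is infinite and at least $|W|$. Two copies are $R_c$-related if
their originals are. The result $\M'$ covers $\M$, and all its
$R_c$-classes have size $\kappa$. Let $w'$ be a copy of $w$. By
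Lemma~\ref{le:free}, $(\M')^*,w'$ is a Cayley structure bisimilar to
$\M,w$. Hence
\[
\M,w\models\phi\iff(\M')^*,w'\models\phi\iff\M',w'\models\phi^\mu
\iff\M,w\models\phi^\mu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lfp}]
Let $\phi(x)\in\MLFP$ be invariant over $\cC$. Regard $\phi$, and the body
of each of its fixpoints, as a first-order formula in which set variables
and maximal fixpoint subformulae are unary predicates. Let $\rho$ bound
the quantifier ranks of these formulae. Choose $k,n$ by
Theorem~\ref{thm:tools}(ii) for $\rho$ and the enlarged set of predicates.

Take a member of $\cC$ with distinguished world $w$, and let $\M$ be the
connected component of $w$. Let $\hat\M\to\M$ be a covering by a finite,
$k$-rich, $n$-acyclic Cayley structure, and let $\hat w$ lie over $w$. By
Lemma~\ref{le:free}, $\M^*$ is also a $k$-rich, $n$-acyclic Cayley
structure covering $\M$. Call a subset of $\hat\M$ and a subset of $\M^*$
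\emph{matched} if they are the preimages of one $\sim$-closed subset of
$\M$.

We claim that $\phi$, the bodies of its fixpoints, and the fixpoints
themselves define matched sets whenever their free set variables are given
matched values. The proof is by induction on the nesting of fixpoints.

For $\phi$ or a body, expand both structures by the values of the set
variables and of the maximal fixpoint subformulae. By induction these
values are matched. The expansion therefore leaves bisimilarity unchanged,
within each structure and between the two. In particular it preserves
richness, and it does not affect acyclicity.
Theorem~\ref{thm:tools}(ii) shows that any two bisimilar worlds, from
either structure, agree on the formula. So the formula defines matched
sets.

For a fixpoint, the claim for its body shows that all finite stages of the
iteration are matched. As $\M$ is finite, the two iterations become
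stationary at the same finite stage. This proves the claim.

Since $\hat\M,\hat w\in\cC$, the given structure satisfies $\phi$ if and
only if $\hat\M,\hat w\models\phi$. By the claim this is equivalent to
$\M^*,w\models\phi$, and hence to $\M,w\models\phi^\mu$. Finally,
$\phi^\mu$ has the same value in $\M,w$ as in the given structure.
\end{proof}

\subsection{Failure over finite Cayley structures}

\paragraph*{Sketch of the idea.}
Neighbours of different depths are not bisimilar, so they stay distinct in
every bisimilar structure. An invariant condition can thus force two
vertices to have large degree. In a Cayley structure this makes the whole
class graph highly connected. High connectivity in turn is what $\MSO$
needs in order to check the condition.

\begin{definition}\label{def:present}
A pointed structure $\M,w$ \emph{presents} the binary word $x_0\cdots x_n$
if its class graph satisfies the following.
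\begin{enumerate}
\item[(P1)] $\delta([w]_a)=n$.
\item[(P2)] For every $j\leq n$, both $[w]_a$ and $[w]_b$ have a neighbour
of depth $j$.
\item[(P3)] For every $j\leq n$, $x_j=1$ if and only if some $r$-edge joins
$[w]_a$ to a vertex of depth $j$.
\end{enumerate}
For a language $K\subseteq\{0,1\}^+$, let $\Pi_K$ be the property of
presenting a word in $K$.
\end{definition}

A pointed structure presents at most one word. By
Observation~\ref{obs:depth}, presenting a given word is expressible in
basic modal logic. So every $\Pi_K$ is bisimulation invariant.

Every word $x=x_0\cdots x_n$ is presented by a tree $\M_x$ with $O(n^2)$
edges. Start with one edge $w$, carrying no propositions, between an
$a$-vertex $A$ and a $b$-vertex $B$. Attach a leg of length $n$ at $A$.
For every $j\leq n$, join each of $A$ and $B$ to a new vertex, and attach a
leg of length $j$ at each of these two new vertices. The joining edge at
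$A$ satisfies $r$ if $x_j=1$. The joining edges carry no other
propositions.

\begin{lemma}\label{le:define}
From an $\MSOc$-sentence defining $K$ one can compute an $\MSO$-formula
$\phi_K$ that defines $\Pi_K$ over the class of finite Cayley structures.
\end{lemma}

\begin{proof}
Write $A=[w]_a$ and $B=[w]_b$. A \emph{descent} from a vertex $C$ is a
vertex set that contains $C$ and a target, and is connected by $q$-edges
within the set. This notion is $\MSO$-definable. The least size of a
descent from $C$ is $\delta(C)+1$.

\smallskip\noindent\emph{Step 1: a guard.}
Let $\gamma$ say that some descent from $A$ is linked both to a set of
neighbours of $A$ and to a set of neighbours of $B$.

Suppose that $\M,w$ presents a word of length $n+1$. By (P2), $A$ and $B$
have degree at least $n+1$. By (P1) there is a descent from $A$ of size
$n+1$. Lemma~\ref{le:cayley} shows that $\gamma$ holds.

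Conversely, suppose that $\gamma$ holds. Then $n:=\delta(A)$ is finite.
By Lemma~\ref{le:link}(ii), $A$ and $B$ have degree at least $n+1$. So
Lemmas~\ref{le:link}(ii) and~\ref{le:cayley} give, for all vertex sets
$X,Y$,
\[
\begin{array}{ll}
X\preccurlyeq Y\ \Rightarrow\ |X|\leq|Y|, &\\[2pt]
X\preccurlyeq Y\ \Leftarrow\ |X|\leq|Y| &\text{ provided }|X|\leq n+1 .
\end{array}
\tag{$*$}
\]
It suffices to define $\Pi_K$ under the assumption $\gamma$.

\smallskip\noindent\emph{Step 2: positions.}
By $(*)$, a descent $Z$ from $A$ has least size if and only if
$Z\preccurlyeq Z'$ for all descents $Z'$ from $A$. Such a $Z$ is the vertex
set $\{z_0,\dots,z_n\}$ of a shortest $q$-path from $z_n=A$ to a target
$z_0$, and $\delta(z_j)=j$.

Depth changes by at most one along a $q$-edge. Hence $i\leq j$ if and only
if $z_i$ belongs to every descent from $z_j$ that is contained in $Z$. The
order on $Z$ is thus definable, and so are its initial segments
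$I_j=\{z_0,\dots,z_j\}$.

\smallskip\noindent\emph{Step 3: letters.}
By $(*)$, a vertex $C$ has depth at most $j\leq n$ if and only if some
descent $Z'$ from $C$ satisfies $Z'\preccurlyeq I_j$. So the relation
$\delta(C)=\delta(z)$, between arbitrary vertices $C$ and vertices
$z\in Z$, is definable. It follows that (P2) is expressible. The set of
those $z_j$ for which (P3) prescribes $x_j=1$ is definable as well.

\smallskip\noindent\emph{Step 4: the sentence for $K$.}
We have defined the presented word on the domain $Z$. Subsets of $Z$ have
at most $n+1$ elements, so by $(*)$ the atom $|X|=|Y|$ is equivalent to
$X\preccurlyeq Y\wedge Y\preccurlyeq X$. Let $\phi_K$ say that $\gamma$
holds, and that there is a descent $Z$ of least size from $A$ for which
(P2) and the translated sentence for $K$ hold.
\end{proof}

\begin{lemma}\label{le:undefine}
Let $K$ be infinite, and let $\psi\in\MSO$ be invariant over all finite
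CK-structures. Then $\psi$ does not define $\Pi_K$ over the finite Cayley
structures.
\end{lemma}

\begin{proof}
Suppose it does. By Theorem~\ref{thm:tools}(i) and invariance, $\psi$ then
defines $\Pi_K$ over all finite connected CK-structures. Write $\psi$ in
the signature of the individual agents, and let $\rho$ be its rank.

Take $x=x_0\cdots x_n\in K$ with $n$ at least the number of $\rho$-types.
The tree $\M_x$ has $n+1$ pendant parts at $B$, each consisting of a
joining edge and a leg. Two of them, with leg lengths $j<j'$, have the same
$\rho$-type. Replace the first by a copy of the second. By
Observation~\ref{obs:replace} the new tree still satisfies $\psi$. But $B$
now has no neighbour of depth $j$, while $\delta(A)=n>j$. So the new tree
presents no word, a contradiction.
\end{proof}

\begin{proof}[Proof of the finite half of Theorem~\ref{thm:main}]
Take $K=\{0,1\}^+$. By Lemma~\ref{le:define}, $\phi_K$ defines the
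invariant property $\Pi_K$ over finite Cayley structures. By
Lemma~\ref{le:undefine}, no $\Lmu$-formula does.
\end{proof}

The same formula works for every subclass of the finite Cayley structures
that contains a covering of each finite connected CK-structure. Imposing
any fixed degree of richness or acyclicity therefore does not help.

\begin{corollary}\label{cor:hard}
Let $\mathsf L$ be a logic whose formulae are invariant over finite
CK-structures. Suppose that every $\MSO$-formula that is invariant over
finite Cayley structures is equivalent over them to a formula of
$\mathsf L$.
\begin{enumerate}
\item[(i)] For each level of the polynomial hierarchy, some formula of
$\mathsf L$ has a model checking problem on finite S5 structures that is
hard for this level.
\item[(ii)] If the translation into $\mathsf L$ is computable, then
satisfiability of $\mathsf L$ over finite S5 structures is undecidable.
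\end{enumerate}
\end{corollary}

\begin{proof}
Let $K$ be $\MSOc$-definable, and let $\psi_K\in\mathsf L$ translate
$\phi_K$. By Theorem~\ref{thm:tools}(i) and invariance, $\psi_K$ defines
$\Pi_K$ over all finite CK-structures. Hence $x\mapsto\M_x$ is a polynomial
time reduction of $K$ to model checking $\psi_K$. Moreover, $\psi_K$ has a
finite model if and only if $K\neq\emptyset$.

Code larger alphabets by blocks of bits. Then $\MSOc$ can say that a word
is a list of rows of equal length, and that two positions lie in the same
column. It thus simulates $\MSO$ on labelled rectangular grids.

On grids, $\MSO$ defines the tables of halting computations of any given
Turing machine on empty input. This gives (ii). For each odd $k$ it also
defines the true quantified Boolean formulae in conjunctive normal form
with $k$ alternating quantifier blocks, the first existential. Such a
formula is given by its incidence table, with one column per variable and
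one row per clause, and each block of quantifiers becomes one set
quantifier. These languages are $\Sigma^p_k$-complete, which gives~(i).
\end{proof}

\subsection{Failure of upgrading}

Without symmetry, a companion may have many small separators. We make up
for this by redundancy. Each step of a path will be available in so many
non-bisimilar versions that a copy of the whole path fits into the set $U$
of Lemma~\ref{le:minimal}.

\begin{definition}
Let $x=x_1\cdots x_\ell$ be a binary word with $\ell\geq2$, and let
$\mathbf d=(d_1,\dots,d_D)$ be a tuple of positive integers. The structure
$\Hf(x,\mathbf d)$ is given by the following graph.
\begin{itemize}
\item[--] For $0\leq i\leq\ell$ there is a \emph{layer} of vertices
$(i,1),\dots,(i,D)$. It lies on the $a$-side if $i$ is even, and on the
$b$-side otherwise.
\item[--] For $1\leq i\leq\ell$, every vertex in layer $i-1$ is joined to
every vertex in layer $i$ by a \emph{main edge} of \emph{level} $i$.
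\item[--] A main edge of level $i$ satisfies the \emph{counter} proposition
$m_{i\bmod 4}$. It satisfies $r$ if $x_i=1$, $\mathit{first}$ if $i=1$, and
$\mathit{last}$ if $i=\ell$. It satisfies no other propositions.
\item[--] The vertex $(i,t)$ has a leg of length $d_t$.
\end{itemize}
The distinguished world is the edge from $(0,1)$ to $(1,1)$. We call
$\Hf(x,\mathbf d)$ \emph{wide} if $D=2\ell+1$ and the $d_t$ are pairwise
distinct.
\end{definition}

A word is \emph{balanced} if it contains equally many zeros and ones.

\begin{lemma}\label{le:balanced}
There is an existential $\MSO$-formula $\phi$ such that, for every finite
CK-structure $\Nf,v$ bisimilar to a wide $\Hf(x,\mathbf d)$,
\[
\Nf,v\models\phi\iff x\text{ is balanced}.
\]
\end{lemma}

\begin{proof}
Every edge in the class graph of $\Nf,v$ is bisimilar to an edge of
$\Hf=\Hf(x,\mathbf d)$. In $\Hf$, a main edge has level $i$ if and only if
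it takes exactly $i-1$ steps, between main edges that share a vertex, to
reach a $\mathit{first}$-edge. This is a modal condition. So the main edges
of $\Nf$ have well-defined levels, and they carry the same propositions as
the edges of the same level in $\Hf$.

Let $C$ be a vertex of $\Nf$ incident with a main edge. The edges at $C$
realise the same bisimulation types as the edges at some vertex $(i,t)$ on
the same side of $\Hf$. The set of levels at $C$ is then
$\{i,i+1\}\cap\{1,\dots,\ell\}$, which determines $i$. We say that $C$ lies
in layer $i$. A main edge of level $i$ joins layers $i-1$ and $i$.

By Observation~\ref{obs:depth}, $C$ is joined by main edges to vertices of
all the depths $d_1,\dots,d_D$ in each adjacent layer. Therefore
\[
C\text{ has at least }2\ell+1\text{ neighbours in each adjacent layer.}
\tag{$**$}
\]

A \emph{run} is a set $\{e_1,\dots,e_\ell\}$ of main edges in which $e_i$
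has level $i$ and consecutive edges share a vertex. A set $Z$ of main edges
in $[v]_{\{a,b\}}$ is a run if and only if it satisfies three first-order
conditions.
\begin{itemize}
\item[--] $Z$ has exactly one $\mathit{first}$-edge.
\item[--] Each edge of $Z$ that is not a $\mathit{last}$-edge shares a
vertex with exactly one edge of $Z$ that has the next counter.
\item[--] Each edge of $Z$ that is not a $\mathit{first}$-edge shares a
vertex with some edge of $Z$ that has the previous counter.
\end{itemize}
Indeed, the levels of main edges that share a vertex differ by at most
one. So the conditions imply, by induction on $i$, that $Z$ has exactly one
edge of level $i$.

For a run, let $C_i$ be the endpoint of $e_i$ in layer $i$. It is
$[e_i]_a$ or $[e_i]_b$ according to the parity of the counter. The sets
\[
X=\{C_i: x_i=1\},\qquad Y=\{C_i:x_i=0\}
\]
are thus first-order definable from the run. Let $\phi$ say that there is
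a run for which $X$ and $Y$ are linked. By Lemma~\ref{le:link}(i) this is
an existential $\MSO$-formula.

The $C_i$ are pairwise distinct. So if $\phi$ holds, then $x$ is balanced
by Lemma~\ref{le:link}(ii).

Conversely, let $x$ be balanced. Apply Lemma~\ref{le:minimal}, with
$k=\ell$, to the graph formed by the main edges of the class graph and
their endpoints. Since $|\partial U|\leq2\ell$, $(**)$ shows that every
vertex of $U$ has a neighbour in $U$ in each adjacent layer. From any
vertex of $U$ we can therefore walk within $U$ down to layer $0$, and then
up to layer $\ell$. The upward walk is a run with $X,Y\subseteq U$. As
$|X|=|Y|\leq\ell$, these sets are linked.
\end{proof}

The many different leg lengths are decisive in Lemma~\ref{le:balanced}.
They can nevertheless be hidden from any given $\Lmu$-formula.

\begin{lemma}\label{le:hide}
For every finite $\Psi\subseteq\Lmu$ there are wide structures
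$\Hf(x,\mathbf d)$ and $\Hf(x',\mathbf d')$ that agree on $\Psi$, with $x$
balanced and $x'$ not balanced.
\end{lemma}

\begin{proof}
Let $\rho$ bound the ranks of the $\MSO$-translations of the formulae in
$\Psi$. Choose an infinite set $\Delta$ of positive integers such that all
legs with length in $\Delta$ have the same $\rho$-type when attached on the
$a$-side, and likewise when attached on the $b$-side. Fix $d\in\Delta$.

Let $\mathbf d$ have entries in $\Delta$. By Observation~\ref{obs:replace},
applied to one leg at a time, $\Hf(x,\mathbf d)$ has the same $\rho$-type
as $\Hf(x,(d,\dots,d))$. Collapsing each layer shows that the latter is
bisimilar to $\Hf(x,(d))$. Hence $\Hf(x,\mathbf d)$ and $\Hf(x,(d))$ agree
on $\Psi$.

For positive multiples $i,j$ of $4$, the part of $\Hf(1^j0^i,(d))$ beyond
the vertex in layer $j$ is a pendant part that depends only on $i$. The
rest depends only on $j$. Choose $i<i'$ for which these pendant parts have
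the same $\rho$-type, and put $x=1^i0^i$ and $x'=1^i0^{i'}$. Then
$\Hf(x,(d))$ and $\Hf(x',(d))$ agree on $\Psi$. It remains to choose
$\mathbf d$ and $\mathbf d'$ with $2|x|+1$ and $2|x'|+1$ distinct entries
from $\Delta$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noup}]
Take $\phi$ from Lemma~\ref{le:balanced} and the two structures from
Lemma~\ref{le:hide}.
\end{proof}

\begin{corollary}\label{cor:closed}
There is a class $\cC$ of finite pointed CK-structures, closed under
bisimilarity between finite CK-structures, and an existential
$\MSO$-formula that is invariant over $\cC$ but not equivalent over $\cC$
to any formula of $\Lmu$.
\end{corollary}

\begin{proof}
Let $\cC$ consist of all finite pointed CK-structures that are bisimilar to
a wide structure. By Lemma~\ref{le:balanced}, $\phi$ is invariant over
$\cC$. By Lemma~\ref{le:hide}, no $\Lmu$-formula agrees with it on $\cC$.
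\end{proof}

\begin{remark}
Neither $\phi_K$, for infinite $K$, nor $\phi$ is invariant over all finite
CK-structures. For $\phi_K$ this is Lemma~\ref{le:undefine}. For $\phi$,
the proof of Lemma~\ref{le:hide} applies to any $\MSO$-formula with that
invariance, so such a formula cannot satisfy Lemma~\ref{le:balanced}. This
is why the problem for the class of all finite CK-structures is left open.
\end{remark}

\end{document}
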